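# Saturation and Learning Problems for ω-Regular Languages: Weighted Families and a Quasi-Polynomial Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of automata describes an ω-regular language through its ultimately periodic words. It is saturated if its verdict does not depend on how such a word is split into prefix and period. Bohn, Li, Löding and Schewe showed that saturation is decidable in polynomial time for deterministic families, and applied this to active learning. We study how far these results extend.

We prove that saturation is decidable in polynomial time for unambiguous and integer-weighted families, which are exponentially more succinct. For weights modulo 2 it is PSPACE-hard. We then give a learner for all ω-regular languages that is polynomial in the Hankel rank of the target and only submits ω-regular hypotheses. It learns strongly unambiguous Büchi automata in polynomial time and LTL formulas in single-exponential time.

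Finally, we prove an unconditional lower bound. A learner for deterministic parity automata with $n$ states and $O(n)$ priorities needs time $n^{\Omega(\log n)}$ if its hypotheses have polynomial size and no more priorities than the target. This holds for randomized learners, and for hypotheses given as families of automata, chains of co-Büchi automata, or layered automata.

## 1 Introduction

An ω-regular language is determined by its ultimately periodic words $uv^\omega$, so it can be represented by automata that read the finite words $u$ and $v$ [CNP93]. In a *family of DFAs* (FDFA), a leading transition system reads $u$ and selects a progress automaton for $v$. The family is *saturated* if it gives the same verdict on all admissible representations of the same infinite word. Saturated FDFAs describe exactly the ω-regular languages [ABF18].

Bohn, Li, Löding and Schewe [BLLS25] gave a polynomial-time saturation test for FDFAs. Their main application is active learning, where every hypothesis should denote an ω-regular language. The bound for their active learner is polynomial in the size of a DFA that reads the pairs $(u,v)$. This DFA can be doubly exponential in an LTL formula and exponential in a deterministic parity automaton (DPA). We address both gaps.

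**Saturation.** The test of [BLLS25] inspects one word for each state of a progress DFA, and does not apply to the unambiguous progress automata of [BKS26]. We give a polynomial-time test for these, and more generally for progress automata with integer weights (Theorem 2). The difficulty is that the condition $f(v^k)=f(v)$ has degree $k$ in the matrix of $v$. For prime $k$, however, it becomes linear modulo $k$.

**Learning.** The *rank* of a language is the dimension of the smallest weighted automaton for its pairs $(u,v)$. It is single-exponential for LTL. We give a learner that is polynomial in the rank and the number of residuals and submits saturated families (Theorem 8). A second learner is polynomial in the rank alone (Theorem 10).

**A barrier.** Angluin's algorithm never proposes an automaton more complex than its target. One would like a polynomial-time learner of this kind for parity automata. Layered automata are a natural hypothesis class, since they are canonical and can be computed from a DPA in polynomial time. Learning them was proposed in [CLW26].

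We show that no such learner exists. Even with $o(\log n)$ additional priorities, hypotheses of polynomial size force superpolynomial running time (Theorem 11). The reason is that a small automaton can imitate the parity condition on almost all short inputs while using fewer priorities.

The restriction on priorities is essential to our proof. We do not settle whether DPAs can be learned in polynomial time with arbitrary hypotheses.

**Organization.** Section 2 contains the definitions. Section 3 treats saturation, Section 4 the learning algorithms, and Section 5 the lower bound. Section 6 compares the size measures, and Section 7 concludes.

**Related work on saturation.** The problem was raised in [CNP93], and in [CN95] for periods alone. We follow [BLLS25] in testing rotations before powers, and our hardness proof adapts their reduction for almost saturation. Languages closed under rotations, powers and roots are called cyclic. Berstel and Reutenauer [BR90] showed that the regular ones are integer combinations of traces. The congruence behind Lemma 5 is classical in modular representation theory and goes back to Brauer; see [Lam01, §7]. To our knowledge, its use as a decision procedure is new.

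**Related work on learning.** Deterministic weak automata are learnable in polynomial time [MP95]. Angluin, Antonopoulos and Fisman [AAF20] showed that strongly unambiguous Büchi automata are polynomially predictable, by learning weighted automata modulo 2; see also [AAFG22]. Their intermediate hypotheses need not represent ω-languages. Section 4 removes this limitation. It evaluates periods at idempotent powers, an idea familiar from Wilke algebras [Wil93].

**Related work on the lower bound.** We use Angluin's method of approximate fingerprints [Ang90]. The counting argument in Lemma 13 is in the style of the Sauer–Shelah lemma. It is a variant of the lower bound for universal trees in parity games [CDF+19], and Proposition 16 uses the standard recursive construction of such trees.

## 2 Preliminaries

A *lasso* is a pair $(u,v)\in\Sigma^*\times\Sigma^+$. It represents $uv^\omega$ and has length $|uv|$. The *residuals* of $L\subseteq\Sigma^\omega$ are the languages $u^{-1}L$.

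A *transition system* (TS) $\mathcal T$ is complete and deterministic, and all its states are reachable. We write $\mathcal T(u)$ for the state reached on $u$. A DPA is a TS with priorities on its transitions. It accepts a word if the least priority seen infinitely often is even.

A *weighted automaton* of dimension $N$ consists of a row vector $\alpha$, an $N\times N$ matrix $M_a$ for each letter $a$, and a column vector $\beta$. It maps $w=a_1\cdots a_m$ to $\alpha M_w\beta$, where $M_w=M_{a_1}\cdots M_{a_m}$. It is *Boolean* if all its values are 0 or 1. An unambiguous automaton is a Boolean automaton with integer weights. Sums and pointwise products are computed by direct sums and Kronecker products.

We use three known facts. Numbers are encoded in binary.

- **(F1)** Over $\mathbb Q$ or $\mathbb F_2$, one can decide in polynomial time whether a weighted automaton computes the zero function. If it does not, one obtains a word of length less than $N$ with nonzero value [Tze92].
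- **(F2)** Over $\mathbb Q$ or $\mathbb F_2$, a $\{0,1\}$-valued function computed by an automaton of dimension $r$ can be learned from value and equivalence queries. The time is polynomial in $r$, $|\Sigma|$ and the length of the longest counterexample. All hypotheses have dimension at most $r$ [BBB+00].
- **(F3)** An automaton over $\mathbb Q$ with integer values can be converted in polynomial time into an equivalent automaton with integer weights [BCSW24].

Applying (F1) to $f^2-f$ tests whether $f$ is Boolean.

**Lemma 1.** *Let $M$ be an $N\times N$ matrix over a field. If $\alpha M^k\beta$ has the same value for $k=1,\dots,N+1$, then it has this value for all $k\ge1$.*

*Proof.* The numbers $\alpha M^i(M^2-M)\beta$ vanish for $0\le i<N$. By the Cayley–Hamilton theorem, they vanish for all $i\geq 0$. ∎

A *weighted family* $\mathcal F$ consists of a leading TS $\mathcal T$ and a progress automaton for each state $q$. This is a Boolean automaton with integer weights, and we write $f_q$ for its function. A lasso $(u,v)$ is *normalized* if $\mathcal T(uv)=\mathcal T(u)$. It is then *accepted* if $f_{\mathcal T(u)}(v)=1$. The family is *saturated* if any two normalized lassos for the same word are both accepted or both rejected. FDFAs are the special case in which the progress automata are DFAs.

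For every saturated FDFA there is a unique ω-regular language whose ultimately periodic words are those represented by accepted lassos [ABF18]. The same holds for saturated weighted families: tracking the vector $\alpha M_v$ modulo 2 turns each progress automaton into an equivalent DFA.

An *active learner* for $L$ asks two kinds of queries [Ang87]:

- A membership query consists of an explicitly written lasso and is answered by whether its word lies in $L$.
- An equivalence query consists of a representation of an ω-regular language. It is answered by "yes" or by a lasso on which that language differs from $L$.

The learner succeeds when it receives "yes". It runs in polynomial time if, at every moment, its time so far is polynomial in the size of the target, in $|\Sigma|$, and in the length of the longest counterexample so far.

## 3 Saturation Problems

We first show that saturation of weighted families is tractable, and then that two nearby problems are not.

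### 3.1 Deciding saturation in PTIME

**Theorem 2.** *Saturation of weighted families is decidable in deterministic polynomial time. For an unsaturated family, the algorithm returns two normalized lassos of polynomial length that represent the same word and receive different verdicts.*

We first absorb the leading TS into the alphabet. Let $\Delta$ be the set of transitions of $\mathcal T$. Define $g\colon\Delta^+\to\{0,1\}$ by $g(\pi)=f_q(v)$ if $\pi$ is a closed path at $q$ with label $v$, and by $g(\pi)=0$ if $\pi$ is not a closed path.

The function $g$ is a sum, over all states $q$, of the product of $f_q$ with a DFA for the closed paths at $q$. It is therefore computed by an automaton $(\alpha,M,\beta)$ with integer weights and polynomial dimension $N$.

We call $g$ *loopshift-stable* if $g(ax)=g(xa)$ for all $a\in\Delta$ and $x\in\Delta^*$. We call it *power-stable* if $g(x^k)=g(x)$ for all $x\in\Delta^+$ and $k\geq1$. The next lemma is the characterization of [BLLS25] in this notation.

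**Lemma 3.** *The family is saturated if, and only if, $g$ is loopshift-stable and power-stable. A violation of either property yields two lassos that violate saturation.*

*Proof.* A word over $\Delta$ is a closed path if, and only if, any given rotation or positive power of it is. In a violation one of the two words has value 1, so both are closed paths. Let $u$ be a shortest word leading to the start of the first path. We obtain normalized lassos $(u,ax)$ and $(ua,xa)$, or $(u,v)$ and $(u,v^k)$, with different verdicts.

Conversely, let two normalized lassos represent the same word, and let $\pi,\pi'$ be the closed paths of their periods. The run of $\mathcal T$ on this word has both $\pi^\omega$ and $\pi'^\omega$ as suffixes. Hence $\pi^{|\pi'|}$ and $\pi'^{|\pi|}$ are rotations of each other, and the two properties give $g(\pi)=g(\pi')$. ∎

**Lemma 4.** *If $g(x^p)=g(x)$ for all $x\in\Delta^+$ and all primes $p\le N+1$, then $g$ is power-stable.*

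*Proof.* Factoring $k$ into primes gives $g(x^k)=g(x)$ for all $k\le N+1$. Now apply Lemma 1 to $M_x$. ∎

The next lemma shows that each prime needs only a linear test.

**Lemma 5.** *Let $g$ be loopshift-stable and let $p$ be prime. Let $B\subseteq\Delta^+$ be a finite set such that, modulo $p$, every $M_x$ with $x\in\Delta^+$ is a linear combination of the matrices $M_b$ with $b\in B$. If $g(b^p)=g(b)$ for all $b\in B$, then $g(x^p)=g(x)$ for all $x\in\Delta^+$.*

*Proof.* All congruences are modulo $p$. Write $M_x\equiv\sum_{b\in B}c_bM_b$. Expanding the $p$-th power gives
$$g(x^p)\equiv\sum_{(b_1,\dots,b_p)\in B^p}c_{b_1}\cdots c_{b_p}\,g(b_1\cdots b_p).$$
By loopshift-stability, rotating a tuple does not change its summand. Since $p$ is prime, a non-constant tuple has exactly $p$ distinct rotations, and their contributions add up to 0. Only the constant tuples remain. By Fermat's little theorem,
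$$g(x^p)\equiv\sum_b c_b^p\,g(b^p)\equiv\sum_b c_b\,g(b)\equiv g(x).$$
Both ends lie in $\{0,1\}$, so they are equal. ∎

*Proof of Theorem 2.* For each $a\in\Delta$, apply (F1) to the function $x\mapsto g(ax)-g(xa)$, which has an automaton of dimension $2N$. This decides loopshift-stability and gives a short witness if it fails.

Suppose it holds. For each prime $p\le N+1$, compute a set $B$ by breadth-first search, starting from the letters. Keep a word if its matrix is linearly independent modulo $p$ of those kept so far, and then examine its extensions by one letter. The resulting span contains every $M_a$ and is closed under right multiplication by every $M_a$. So $B$ has the spanning property of Lemma 5. It consists of at most $N^2$ words of length at most $N^2$.

Now compare $g(b^p)$ with $g(b)$ for all $b\in B$. A difference is a witness of polynomial length. If there is none for any $p$, then $g$ is power-stable by Lemmas 5 and 4. Lemma 3 completes the proof. ∎

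The usual operations remain efficient as well.

**Lemma 6.** *Complement, intersection, emptiness and equivalence of saturated weighted families can be computed in polynomial time. Inequivalent families differ on a lasso of polynomial length.*

*Proof.* For the complement, replace $f_q$ by $1-f_q$. For the intersection, take the product of the leading systems and multiply the progress functions. This is correct because a lasso that is normalized for the product is normalized for both factors, and every ultimately periodic word has such a lasso. The language is empty exactly if $g$ vanishes on $\Delta^+$, which (F1) decides with a short witness. Equivalence reduces to these operations. ∎

### 3.2 Beyond unambiguity

Theorem 2 also covers progress NFAs with at most $k$ accepting runs per word, for fixed $k$. If $c$ counts the runs, the characteristic function is $1-\prod_{j=1}^k(1-c/j)$, and (F3) gives an integer automaton of polynomial size for it.

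The proof needs a single automaton that computes the characteristic function modulo every prime. Without this, the problem is hard.

**Theorem 7.** *Saturation is PSPACE-hard if the progress automata are NFAs, and also if they are weighted over $\mathbb F_2$. This holds for loopshift-stable families with a one-state leading TS.*

*Proof.* We reduce from emptiness of the intersection of DFAs $\mathcal D_1,\dots,\mathcal D_p$ [Koz77]. By repeating automata, we may assume that $p$ is an odd prime. Indices are taken modulo $p$.

Form the disjoint union of the DFAs. Add a transition on a fresh letter $\#$ from every final state of $\mathcal D_i$ to the initial state of $\mathcal D_{i+1}$. For words $v$ containing $\#$, let $c(v)$ be the number of closed paths labeled $v$. For other words, let $c(v)=0$.

The function $c$ is invariant under rotation. It counts the accepting runs of an NFA of quadratic size that guesses and remembers its first state. We use this automaton either as an NFA or with weights modulo 2.

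Up to rotation, a word containing $\#$ has the form $v=w_1\#\cdots w_m\#$. If $p\nmid m$, then $c(v)=0$. Otherwise $c(v)$ is the number of indices $i$ such that $\mathcal D_{i+j}$ accepts $w_j$ for all $j$.

If some $w$ is accepted by all the DFAs, then $c(w\#)=0$, while $c((w\#)^p)=p$ is odd. So neither family is saturated.

Suppose the intersection is empty. If $p\mid m$, then $c(v^k)=c(v)$ for all $k$. If $p\nmid m$, a closed path labeled $v^k$ would require $p\mid k$. It would then read $w_1$ successfully in every $\mathcal D_i$, which is impossible. Thus $c(v^k)=c(v)$ always holds, and both families are saturated. ∎

## 4 Application to Learning

Let $\diamond$ be a fresh letter. Define $\chi_L(u\diamond v)=1$ if $(u,v)$ is a lasso with $uv^\omega\in L$, and let $\chi_L$ be 0 on all other words. Let $\operatorname{rank}(L)$ and $\operatorname{rank}_2(L)$ be the ranks of the matrix $(\chi_L(xy))_{x,y}$ over $\mathbb Q$ and over $\mathbb F_2$. These are the least dimensions of weighted automata for $\chi_L$, and $\operatorname{rank}_2(L)\le\operatorname{rank}(L)$.

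Both learners run the algorithm of (F2) on $\chi_L$ and answer its value queries by membership queries. For each hypothesis $H$ of that algorithm, we must either succeed or find an *error*, that is, a word on which $H$ and $\chi_L$ differ.

**Theorem 8.** *There is a deterministic active learner for all ω-regular languages whose hypotheses are saturated weighted families. Its running time is polynomial in $\operatorname{rank}(L)$, the number $t$ of residuals of $L$, $|\Sigma|$, and the length of the longest counterexample.*

*Proof.* We treat a hypothesis $H$ over $\mathbb Q$ in four steps.

1. Test whether $H$ is Boolean. A word with any other value is an error. If there is none, pass to integer weights using (F3).

2. Construct the TS $\mathcal T$ of the right congruence on $\Sigma^*$ that identifies $u$ and $u'$ if $H(uz)=H(u'z)$ for all $z$. Use breadth-first search and (F1). Whenever a new representative $u$ is separated from an earlier one $u'$ by a word $z$, query $uz$ and $u'z$. Either one of them is an error, or $u^{-1}L\ne u'^{-1}L$. So we find an error, or the search ends with at most $t$ states.

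3. Give the state $\mathcal T(u)$ the progress function $v\mapsto H(u\diamond v)$, and apply Theorem 2. If the family is unsaturated, we obtain two words on which $\chi_L$ agrees and $H$ does not. One membership query identifies the error.

4. Submit the family. If a counterexample $(u,v)$ is returned, choose $0\le i\le t$ and $1\le j\le t$ such that $(uv^i,v^j)$ is normalized. By saturation, $uv^i\diamond v^j$ is an error.

Since $H$ has dimension at most $\operatorname{rank}(L)$, every error has polynomial length. The time bound follows from (F2). ∎

For prefix-independent languages we have $t=1$. In general, $t$ can be exponential in the rank. To remove it from the bound, we do without the leading TS.

Call an automaton $H$ over $\mathbb F_2$ a *lasso automaton* if
$$H(u\diamond ax)=H(ua\diamond xa)\qquad\text{for all }u,x\in\Sigma^*\text{ and }a\in\Sigma.$$
Put $H^\infty(u,v)=H(u\diamond v^k)$, where $k\ge1$ is chosen such that $M_v^k$ is idempotent. This is well defined, since a matrix over a finite field has exactly one idempotent positive power.

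**Lemma 9.** *For every lasso automaton $H$ there is a unique ω-regular language $L_H$ such that $uv^\omega\in L_H$ if, and only if, $H^\infty(u,v)=1$. The value $H^\infty(u,v)$ is computable in polynomial time.*

*Proof.* Let $uv^\omega=u'v'^\omega$ with $|u|\le|u'|$. Choose $k,k'$ such that $k|v|=k'|v'|$ and both $M_v^k$ and $M_{v'}^{k'}$ are idempotent. Applying the defining identity $|u'|-|u|$ times turns $(u,v^k)$ into $(u',v'^{k'})$. Hence $H^\infty(u,v)=H^\infty(u',v')$.

The value $H^\infty(u,v)$ depends only on $\alpha M_u$ and $M_v$, and both range over finite sets. So $H^\infty$ is computed by an FDFA. This FDFA is saturated by the previous paragraph, and it defines $L_H$.

Finally, let $N$ be the dimension of $H$. The idempotent power of $M_v$ is the projection onto the image of $M_v^N$ along its kernel. It can be computed by Gaussian elimination. ∎

**Theorem 10.** *There is a deterministic active learner for all ω-regular languages whose hypotheses are lasso automata. Its running time is polynomial in $\operatorname{rank}_2(L)$, $|\Sigma|$, and the length of the longest counterexample.*

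*Proof.* Let $H$ be a hypothesis over $\mathbb F_2$, of dimension $N$. For each letter $a$, the difference $H(u\diamond ax)-H(ua\diamond xa)$ is computed on input $u\diamond x$ by an automaton of dimension $O(N)$. By (F1), we either verify that $H$ is a lasso automaton or obtain two short words, one of which is an error.

If $H$ is a lasso automaton, submit it as a representation of $L_H$. Suppose the counterexample $(u,v)$ is returned, and let $b=\chi_L(u\diamond v)$. Since $H^\infty(u,v)\ne b$, the sequence $H(u\diamond v^k)$ is not constantly $b$. By Lemma 1, it differs from $b$ for some $k\le N+1$. As $\chi_L(u\diamond v^k)=b$, this gives an error of polynomial length. The time bound follows from (F2). ∎

In contrast to Lemma 6, we do not claim that equivalence of lasso automata is decidable in polynomial time.

## 5 A Lower Bound for Learning

We now measure the target by its smallest DPA. We begin with the hypotheses that the lower bound covers.

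A *co-Büchi automaton* has safe and rejecting transitions. It accepts a word if some run on it uses only finitely many rejecting transitions. It is *safe-deterministic* if each state has at most one safe transition per letter. A hypothesis is *$e$-bounded* if it is

1. an arbitrary Boolean combination of at most $e$ safe-deterministic co-Büchi automata, or
2. a saturated weighted family whose language is recognized by some DPA, of any size, with priorities in $\{0,\dots,e\}$.

The second kind includes saturated FDFAs for such languages. With polynomial overhead, the first kind includes the following models.

- DPAs with priorities in $\{0,\dots,e\}$. For $1\le c\le e$, take the automaton for "eventually all priorities are at least $c$".
- Chains of $e$ canonical history-deterministic co-Büchi automata [ES22]. These automata are safe-deterministic [AK22].
- Consistent layered automata with $e+1$ layers [CLW26]. Their verdict depends on the largest layer in which the word is ultimately safe, and each layer is deterministic.

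**Theorem 11.** *Let $d,k,\lambda,s\ge1$ with $\lambda\le d$, and let $n\ge2^{k\lambda}$. There is a number $m=(s+d+k)^{O(1)}$ with the following property.*

*Consider a possibly randomized learner for DPAs over the alphabet $\{0,\dots,d+k\}$ with at most $n$ states and priorities in $\{0,\dots,d\}$. Suppose that its hypotheses have size at most $s$ and are $(d+k-1)$-bounded. Charge each membership query its length, and each equivalence query $m$.*

*Then there are a target and a teacher such that, with probability at least $3/4$, every equivalence query asked within total cost*
$$\frac{1}{4kn}\binom d\lambda$$
*is answered by a counterexample of length at most $m$.*

Take $d=n$, $s=n^{O(1)}$, $k=o(\log n)$ and $\lambda=\lfloor(\log_2 n)/k\rfloor$. Then $m$ is polynomial, and the learner needs time $n^{\Omega((\log n)/k)}$, which is superpolynomial. For $k=1$, the bound is $n^{\Omega(\log n)}$. This case covers every learner whose hypotheses have polynomial size and no more priorities than the target.

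For the proof, let $P_D\subseteq\{0,\dots,D\}^\omega$ be the parity condition: the least letter occurring infinitely often is even. The teacher will pretend that the target is $P_{d+k}$. We show that many targets look like this language on short lassos, while no admissible hypothesis does.

### 5.1 Saving a priority

For a non-empty set $S\subseteq\{1,\dots,D\}$, we define a transducer $\mathcal C_S$ over $\{0,\dots,D\}$. It is a binary counter with one bit for each element of $S$, where larger elements are less significant.

Its states are the proper subsets $X\subsetneq S$, and it starts in $\emptyset$. In state $X$, let $p=\max(S\setminus X)$. A letter $a$ acts as follows.

| Case | New state | Output |
|---|---|---|
| $a>p$ | $X$ | $a-2$ |
| $a=p$ | $\{x\in X: x<a\}\cup\{a\}$ | $a-1$ |
| $a<p$ | $\{x\in X: x\le a\}$ | $a$ |

The transducer *overflows* if the new state would be $S$. Since $1\le p\le D$, all outputs lie in $\{0,\dots,D-1\}$.

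**Lemma 12.** *If $\mathcal C_S$ does not overflow on an infinite word $w$, then $w\in P_D$ if, and only if, the output lies in $P_{D-1}$.*

*Proof.* Let $j$ be the least letter occurring infinitely often in $w$. From some time on, all letters are at least $j$. From then on no element $x\le j$ is removed from $X$, so $X\cap\{1,\dots,j\}$ eventually becomes constant. Consider the run after this point.

If $p<j$ at some time, the state never changes again. Every later letter $a$ produces $a-2$, so the least recurring output is $j-2$.

If $p=j$ at some time, the state is unchanged until the next occurrence of $j$. That occurrence inserts $j$ into $X$, which contradicts constancy.

Otherwise $p>j$ at all times. Then the letter $j$ produces $j$. Every letter $a<p$ produces $a\ge j$, and every letter $a\ge p$ produces at least $p-1\ge j$. So the least recurring output is $j$. ∎

We next show that a short word makes only few counters overflow. Define inductively when a set $S\subseteq\{1,\dots,D\}$ is *present* in a finite word $w$. The empty set is always present. A set $S$ with least element $j$ is present if $w$ has a factor $xjy$ such that all letters of this factor are at least $j$, and $S\setminus\{j\}$ is present in both $x$ and $y$.

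**Lemma 13.** *If $\mathcal C_S$ overflows on a finite word $w$, then $S$ is present in $w$. At most $|w|$ non-empty sets are present in $w$.*

*Proof.* We prove the first claim by induction on $|S|$. Let $j=\min S$ and $S'=S\setminus\{j\}$. If $S'=\emptyset$, an overflow requires the letter $j$, and we are done.

Otherwise, consider the part $Y=X\cap S'$ of the state. Every letter $a\le j$ resets $Y$ to $\emptyset$. On a block of letters larger than $j$, the set $Y$ evolves as in $\mathcal C_{S'}$ until it reaches $S'$.

Take the last step before the overflow that inserts $j$ into $X$. This step reads $j$ while $Y=S'$. Hence $\mathcal C_{S'}$ overflows on the maximal block $x$ of letters larger than $j$ that immediately precedes the step.

Let $y$ be the input after this step, up to and including the overflow. It contains no letter smaller than $j$, since such a letter would remove $j$ from $X$. Moreover, $\mathcal C_{S'}$ overflows on the last maximal block of letters larger than $j$ in $y$. By induction, $S'$ is present in $x$ and in $y$. So $S$ is present in $w$.

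For the second claim, let $E(w)$ be the collection of all present sets, including the empty set. We show $|E(w)|\le|w|+1$ by induction on $|w|$. This is clear for the empty word. Otherwise write $w=w_0jw_1\cdots jw_r$, where $j$ is the least letter of $w$ and no $w_i$ contains $j$.

A present set that does not contain $j$ belongs to at least one $E(w_i)$. If a present set $S$ contains $j$, then $S\setminus\{j\}$ belongs to $E(w_i)$ for at least two indices $i$. Therefore
$$|E(w)|\le\sum_{i=0}^r|E(w_i)|\le\sum_{i=0}^r(|w_i|+1)=|w|+1. \qquad ∎$$

**Lemma 14.** *Let $D=d+k$, $1\le\lambda\le d$ and $n\ge2^{k\lambda}$. There is a probability distribution on DPAs $\mathcal A$ with at most $n$ states and priorities in $\{0,\dots,d\}$ such that, for every lasso $(u,v)$,*
$$\Pr\big[\mathcal A\text{ and }P_D\text{ disagree on }uv^\omega\big]\le kn\,|uv|\Big/\binom d\lambda .$$

*Proof.* For $i=1,\dots,k$, choose $S_i$ independently and uniformly among the $\lambda$-element subsets of $\{1,\dots,D-i+1\}$. Feed the input to $\mathcal C_{S_1}$, its output to $\mathcal C_{S_2}$, and so on. The last output lies in $\{0,\dots,d\}$ and serves as the priority. If any counter overflows, move to a sink with priority 0.

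This DPA has at most $(2^\lambda-1)^k+1\le n$ states. By Lemma 12, it agrees with $P_D$ on every word that does not lead to the sink.

If the sink is reached on $uv^\omega$, it is already reached on $uv^n$. Let $w_i$ be the word that the first $i-1$ counters produce on $uv^n$ before one of them overflows, so that $w_1=uv^n$. The word $w_i$ has length at most $n|uv|$ and is independent of $S_i$.

If the sink is reached, some $\mathcal C_{S_i}$ overflows on $w_i$. By Lemma 13, this has probability at most $n|uv|/\binom d\lambda$ for each $i$. A union bound completes the proof. ∎

### 5.2 Short counterexamples

A hypothesis, unlike the random target, is known to the teacher. It can therefore be refuted by a short lasso.

**Lemma 15.** *Every $(D-1)$-bounded hypothesis of size $s$ differs from $P_D$ on a lasso of length $(s+D)^{O(1)}$.*

*Proof.* First consider a Boolean combination of $e<D$ safe-deterministic automata with at most $s$ states in total. Call a state *$j$-immortal* if every word over $\{j,\dots,D\}$ labels a safe path from it. By safe-determinism, safe transitions on these letters preserve $j$-immortality. For any other state, some word of length at most $s$ over these letters labels no safe path from it.

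For each $j$, we build a word $w_j$ over $\{j,\dots,D\}$. Start with the letter $j$ and go through all states $q$. If the current word leads safely from $q$ to a state that is not $j$-immortal, append a word of length at most $s$ that has no safe path from that state. In the end $|w_j|\le s^2+1$, and every safe path labeled $w_j$ ends in a $j$-immortal state.

Put $u_0=\varepsilon$ and $u_{j+1}=u_jw_j^s$. Let $I_j$ be the set of automata that accept $u_jw_j^\omega$. We claim that $I_j\subseteq I_{j+1}$ for $j<D$.

An accepting run on $u_jw_j^\omega$ is eventually safe, so it reaches a $j$-immortal state after some prefix $u_jw_j^i$. By removing repetitions we can take $i<s$. Continuing safely, the automaton reaches a $j$-immortal state after $u_{j+1}$. From there it reads $w_{j+1}^\omega$ safely. This proves the claim.

Since $e<D$, two consecutive sets in the chain $I_0\subseteq\dots\subseteq I_D$ are equal. The hypothesis gives the same verdict on the two corresponding lassos. But $u_jw_j^\omega\in P_D$ holds exactly for even $j$, so one of the two verdicts is wrong.

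In particular, no DPA with priorities in $\{0,\dots,D-1\}$ recognizes $P_D$. So a $(D-1)$-bounded weighted family does not define $P_D$ either. The language $P_D$ has a saturated FDFA with one leading state, whose progress DFA remembers the least letter. Lemma 6 now gives a short lasso on which the two families differ. ∎

*Proof of Theorem 11.* Let $D=d+k$, let $m$ be the bound of Lemma 15, and let $K=\binom d\lambda/(4kn)$. For every admissible hypothesis, fix a lasso of length at most $m$ on which it differs from $P_D$. The *ideal teacher* answers membership queries according to $P_D$, and equivalence queries with these lassos.

Draw a target $\mathcal A$ as in Lemma 14. Its teacher returns the fixed lasso whenever that lasso is a valid counterexample for $\mathcal A$. Otherwise it gives any correct answer.

Fix the learner's random bits and run it against the ideal teacher. Stop before the first query that exceeds total cost $K$ or submits an inadmissible hypothesis. The lassos in this transcript do not depend on $\mathcal A$, and their total length is at most $K$. By Lemma 14, $\mathcal A$ agrees with $P_D$ on all of them with probability at least $3/4$.

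For such a target, the real interaction has the same transcript. The next query is then asked in a legitimate interaction, so it cannot be an inadmissible hypothesis. Thus the transcript contains all queries within cost $K$, and every equivalence query in it is answered by a counterexample of length at most $m$.

Averaging over the random bits gives a single target for which this happens with probability at least $3/4$. ∎

### 5.3 Tightness of the imitation

For $d=n$ and $k=1$, Lemma 14 is optimal up to the constant in the exponent: a set of lassos of total length $n^{O(\log n)}$ exposes every imitation.

**Proposition 16.** *For all $n,D\ge1$ there is a word $W$ of length at most $(3D+3)^{\lfloor\log_2 n\rfloor+1}$ with the following property. If a DPA with at most $n$ states agrees with $P_D$ on all lassos $(u,v)$ such that $uv$ is a prefix of $W$, then it uses at least $D+1$ priorities.*

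*Proof.* Put $W(0,j)=W(s,D+1)=\varepsilon$, and otherwise
$$W(s,j)=W(\lfloor s/2\rfloor,j)\;j\;W(s,j+1)\;W(\lfloor s/2\rfloor,j).$$
Take $W=W(n,0)$. The length bound follows from $|W(s,0)|\le(D+1)\big(2|W(\lfloor s/2\rfloor,0)|+1\big)$.

We claim that every run on $W(s,j)$ that visits at most $s$ states contains nested closed subruns $\rho_j\supseteq\dots\supseteq\rho_D$, where the least letter of $\rho_i$ is $i$. The base cases are vacuous.

If the runs on the two outer factors share a state, we obtain a closed subrun $\rho_j$ that contains the letter $j$ and the whole middle factor. Induction on the middle factor gives the remaining subruns. If they share no state, one of them visits at most $\lfloor s/2\rfloor$ states, and induction applies to it. This proves the claim.

In the run on $W$, each $\rho_i$ is the period of one of the tested lassos, so its least priority has the parity of $i$. These least priorities are non-decreasing in $i$, and hence pairwise distinct. ∎

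## 6 Comparison

The size of a DFA for $\chi_L$ bounds both $\operatorname{rank}(L)$ and the number of residuals. So both learners of Section 4 are polynomial in the measure used for active learning in [BLLS25]. They can be exponentially better.

A strongly unambiguous Büchi automaton with $n$ states yields an unambiguous automaton for $\chi_L$ with $O(n^2)$ states [BL10].

An LTL formula $\varphi$ yields one with $2^{O(|\varphi|)}$ states; compare [AAFG22]. This automaton guesses a locally consistent set of true subformulas at each position. It checks that the set after $v$ equals the set before $v$, and that no until-obligation remains pending throughout $v$. Only the true labeling passes these checks, so the automaton is unambiguous.

**Corollary 17.** *The learner of Theorem 10 is polynomial in the size of a smallest strongly unambiguous Büchi automaton for the target. For a target defined by an LTL formula $\varphi$, it is polynomial in $2^{|\varphi|}$.*

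The gain over FDFAs holds for every choice of leading TS, and already for prefix-independent languages.

**Lemma 18.** *For every $n\ge1$ there is a prefix-independent language $L_n$ of rank $O(n^2)$ that has a saturated unambiguous family with $O(n^2)$ states. Every saturated FDFA for $L_n$ with $t$ leading states and progress DFAs with at most $r$ states satisfies $tr\ge2^n$.*

*Proof.* Let $K_n=\{a,b\}^*a\{a,b\}^{n-1}$ and $L_n=\{a,b,\#\}^*(K_n\#)^\omega$. The language $K_n$ has an unambiguous automaton with $n+1$ states.

A period $x_0\#x_1\#\cdots\#x_m$ is accepted exactly if $m\ge1$ and the words $x_1,\dots,x_{m-1}$ and $x_mx_0$ lie in $K_n$. An automaton can check this by guessing and remembering the state between $x_m$ and $x_0$. It is unambiguous and has $O(n^2)$ states, which gives both upper bounds.

Now take a saturated FDFA for $L_n$. On its leading states, consider the graph whose edges are induced by the words of $K_n\#$. Choose a state $q=\mathcal T(u)$ in a bottom strongly connected component of this graph.

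Suppose $tr<2^n$. Then two different words $x,x'\in\{a,b\}^n$ lead from $q$ to the same leading state, and also to the same state of the progress DFA of $q$. Say $x$ has $a$ and $x'$ has $b$ at position $i$, and put $y=a^{i-1}$. Then $xy\in K_n$ and $x'y\notin K_n$.

Choose $z\in(K_n\#)^*$ such that $xy\#z$ leads from $q$ back to $q$. The lassos $(u,xy\#z)$ and $(u,x'y\#z)$ are both normalized and receive the same verdict. Only the first represents a word of $L_n$, a contradiction. ∎

Conversely, the rank can be exponential in the size of a DPA. The language "each of $n$ letters occurs infinitely often" has a deterministic Büchi automaton with $n$ states. Its matrix contains a submatrix indexed by sets $X,Y$ of letters, with entry 1 exactly if $X\cup Y$ is the whole alphabet. This submatrix is the $n$-th Kronecker power of $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, and it has rank $2^n$ over every field.

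## 7 Conclusion

Determinism of the progress automata is not needed for efficient saturation testing. It suffices that a small integer automaton computes the characteristic function. All ω-regular languages can be learned in time polynomial in their rank, with ω-regular hypotheses throughout.

For parity automata there is an obstacle that does not depend on complexity assumptions. Explicit lassos of polynomial total length cannot establish how many priorities a language needs. A polynomial-time learner with polynomial-size hypotheses in the models of Section 5 must therefore sometimes propose more priorities than its target has. Whether such a learner exists remains open.

## References

- [AAF20] D. Angluin, T. Antonopoulos, D. Fisman. Strongly unambiguous Büchi automata are polynomially predictable with membership queries. CSL 2020.
- [AAFG22] D. Angluin, T. Antonopoulos, D. Fisman, N. George. Representing regular languages of infinite words using mod 2 multiplicity automata. FoSSaCS 2022.
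- [ABF18] D. Angluin, U. Boker, D. Fisman. Families of DFAs as acceptors of ω-regular languages. *Logical Methods in Computer Science* 14(1), 2018.
- [AK22] B. Abu Radi, O. Kupferman. Minimization and canonization of GFG transition-based automata. *Logical Methods in Computer Science* 18(3), 2022.
- [Ang87] D. Angluin. Learning regular sets from queries and counterexamples. *Information and Computation* 75, 1987.
- [Ang90] D. Angluin. Negative results for equivalence queries. *Machine Learning* 5, 1990.
- [BBB+00] A. Beimel, F. Bergadano, N. Bshouty, E. Kushilevitz, S. Varricchio. Learning functions represented as multiplicity automata. *Journal of the ACM* 47, 2000.
- [BCSW24] A. Buna-Marginean, V. Cheval, M. Shirmohammadi, J. Worrell. On learning polynomial recursive programs. POPL 2024.
- [BKS26] C. Baier, S. Klüppelholz, T. Spork. Probabilistic model checking via families of deterministic and unambiguous finite automata. CONCUR 2026. arXiv:2606.21976.
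- [BL10] N. Bousquet, C. Löding. Equivalence and inclusion problem for strongly unambiguous Büchi automata. LATA 2010.
- [BLLS25] L. Bohn, Y. Li, C. Löding, S. Schewe. Saturation problems for families of automata. ICALP 2025.
- [BR90] J. Berstel, C. Reutenauer. Zeta functions of formal languages. *Transactions of the AMS* 321, 1990.
- [CDF+19] W. Czerwiński, L. Daviaud, N. Fijalkow, M. Jurdziński, R. Lazić, P. Parys. Universal trees grow inside separating automata: quasi-polynomial lower bounds for parity games. SODA 2019.
- [CLW26] A. Casares, C. Löding, I. Walukiewicz. Layered automata: a canonical model for automata over infinite words. arXiv:2601.15940, 2026.
- [CN95] H. Calbrix, M. Nivat. Prefix and period languages of rational ω-languages. DLT 1995.
- [CNP93] H. Calbrix, M. Nivat, A. Podelski. Ultimately periodic words of rational ω-languages. MFPS 1993.
- [ES22] R. Ehlers, S. Schewe. Natural colors of infinite words. FSTTCS 2022.
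- [Koz77] D. Kozen. Lower bounds for natural proof systems. FOCS 1977.
- [Lam01] T. Y. Lam. *A First Course in Noncommutative Rings*. Second edition, Springer, 2001.
- [MP95] O. Maler, A. Pnueli. On the learnability of infinitary regular sets. *Information and Computation* 118, 1995.
- [Tze92] W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM Journal on Computing* 21, 1992.
- [Wil93] T. Wilke. An algebraic theory for regular languages of finite and infinite words. *International Journal of Algebra and Computation* 3, 1993.
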